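\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Static Errors in Regenerating and Locally Repairable Codes:\\ An Elementary Proof of the Resilience Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silberstein, Rawat and Vishwanath determined how much data a storage system with minimum storage regeneration or local repair can protect from an adversary who overwrites $t$ nodes, once each, when node repairs spread the errors. This paper gives a short, self-contained proof of both directions of their theorem. For achievability, all symbols are reduced modulo one small subspace, after which the stored data never changes. For the upper bound, the nodes are repaired in a suitable order and the pigeonhole principle is applied. The proof needs no error propagation matrices, no theory of rank erasures, no information flow graphs and no structure theorem for locally repairable codes. It covers every outer code of sufficient rank distance, and the upper bound covers nonlinear codes and overlapping local groups.
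\end{abstract}

\section{Introduction}
\label{sec:introduction}

A distributed storage system (DSS) spreads a file over $n$ nodes, $\alpha$ symbols per node, so that a data collector can recover it from any $k$ of them. A node that fails is rebuilt from other nodes. \emph{Regenerating codes}~\cite{dimakis}, and in particular minimum storage regenerating (MSR) codes, keep the traffic of such a repair small. \emph{Locally repairable codes} (LRCs)~\cite{GHSY,PKLK} keep the number of helpers small: every node lies in a local group of at most $r+\delta-1$ nodes that can withstand $\delta-1$ failures.

Repair also copies errors, so that one corrupted node may in time contaminate many. Pawar et al.~\cite{pawar} introduced the \emph{resilience capacity}, the size of the largest file that can be protected from an omniscient adversary holding $t$ nodes, and bounded it for regenerating codes. Correction of errors during the repair itself is studied in~\cite{RSRK,PB}. We consider \emph{static errors}, where the adversary overwrites each of its nodes a single time.

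The main theorem for this model is due to Silberstein, Rawat and Vishwanath~\cite{SRV}. Write
\begin{equation}
\label{eq:kappa}
\ell=r+\delta-1,\qquad k=\rho\ell+h\quad(0\le h<\ell),\qquad \kappa=\rho r+\min\{h,r\}.
\end{equation}
They show that, for $2t<\kappa$, the resilience capacity of an LRC is at most $(\kappa-2t)\alpha$, and that a Gabidulin code concatenated with local maximum distance separable (MDS) array codes attains this value when $\ell$ divides $n$. With an MSR inner code, the concatenation attains the optimal value $(k-2t)\alpha$. These results are Theorems~2--4 and Corollary~1 of~\cite{SRV}, in the numbering of the arXiv version.

The achievability proof in~\cite{SRV} identifies the collector's data with a word of a second Gabidulin code, follows the errors through propagation matrices and, for LRCs, invokes the correction of rank errors together with rank erasures. In the MSR case, the conference version~\cite{SRVconf} avoids the second code by decoding the inner code first. The shortest other route that we know is to model the DSS as a matrix channel and apply the guarantee of Silva and Kschischang~\cite[Sec.~IV-A]{SK}, which rests on Sylvester's rank inequality. One must then still derive the channel law and the rank of the transfer matrix. The upper bound in~\cite{SRV} passes to disjoint local groups by appeal to the structure of optimal LRCs~\cite{KPLV}, evaluates a cut of an information flow graph, and adapts the argument of~\cite{pawar}.

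In this paper each direction is reduced to one observation.
\begin{enumerate}
\item \emph{Achievability:} Modulo a subspace that contains the injected error symbols, neither an attack nor a repair changes anything. There is thus no propagation to follow. Nodes that the collector lacks are handled by enlarging the same subspace, and the MSR case is the case of a single group.
\item \emph{Upper bound:} If the nodes are listed group by group and repaired from left to right, then the first $k$ nodes become a function of at most $\kappa$ nodes. This holds whether or not the groups are disjoint.
\end{enumerate}

The construction and the capacity formula belong to~\cite{SRV}, and several ingredients of our proof are also known. The condition that twice the errors plus the erasures be less than the rank distance is standard~\cite{Gab,SKK,SK}; the first observation is a coordinate-free way to obtain it directly in the DSS. Counting at most $r$ useful nodes per group is as in~\cite{SRKV}. Adding local groups one at a time is the method of the distance bounds in~\cite{GHSY,PKLK}. The final pigeonhole step is the Singleton argument~\cite{Singleton}, which also underlies~\cite{pawar,SRV}. Our contribution is the shorter derivation. The further results of~\cite{SRV}, on dynamic errors and on upper bounds for LRCs with local regeneration, are not treated here.

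Section~\ref{sec:preliminaries} fixes the model. Section~\ref{sec:static} proves the two directions and deduces the statements of~\cite{SRV}. Section~\ref{sec:conclusion} closes with two questions.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{System model}

Let $\F=\F_{q^m}$. A file of size $K$ is an element of $\F^K$. It is encoded as $\yv=(\yv_1,\ldots,\yv_n)$, and node $i$ initially stores $\yv_i\in\F^\alpha$. For a set $H$ of nodes, $\yv_H$ is the concatenation of the $\yv_i$ with $i\in H$. A \emph{repair} replaces the content of a failed node by a function of the current contents of its helpers. A data collector reads an arbitrary set of $k\le n$ nodes. For LRCs, the number $k$ is written $n-d_{\min}+1$ in~\cite{SRV}.

\subsection{Rank-metric codes}
\label{subsec:rank}

The \emph{rank} of a vector over $\F$ is the dimension of the $\F_q$-span of its entries. A code $\F^K\to\F^N$ has \emph{rank distance at least $D$} if the codewords of any two distinct files differ by a vector of rank at least $D$.

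For $K\le N\le m$, the \emph{Gabidulin code}~\cite{Del,Gab} maps $(a_0,\ldots,a_{K-1})$ to $(f(g_1),\ldots,f(g_N))$, where $f(x)=\sum_i a_ix^{q^i}$ and $g_1,\ldots,g_N\in\F$ are linearly independent over $\F_q$. This linear code has rank distance at least $N-K+1$. Indeed, a nonzero $f$ is an $\F_q$-linear map with at most $q^{K-1}$ roots, so it sends the span of the $g_j$ onto a space of dimension at least $N-(K-1)$.

\subsection{MDS array codes and linear repair}
\label{subsec:array}

An $(\ell,r)$ \emph{MDS array code over $\F_q$} has a generator matrix over $\F_q$ made of $\ell$ blocks of size $r\alpha\times\alpha$, any $r$ of which form an invertible matrix. We apply this matrix to vectors in $\F^{r\alpha}$, and each block gives the content of one node. Such a code exists whenever $q\ge\ell$: take $\alpha$ parallel copies of a Reed--Solomon code.

A repair of node $i$ from a helper set $H$ is \emph{$\F_q$-linear} if the new node stores $\zv_HR$, where $\zv_H$ is the current content of the helpers and $R$ is a matrix over $\F_q$ such that
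\begin{equation}
\label{eq:repair}
\yv_HR=\yv_i\qquad\text{for every error-free encoding }\yv.
\end{equation}
Both kinds of repair in the constructions of~\cite{SRV} have this form. One is erasure decoding from $r$ nodes of an MDS array code. The other is the repair of a linear MSR code over $\F_q$, which is an $(n,k)$ MDS array code whose helpers send only a few $\F_q$-linear combinations of their symbols.

\subsection{Locally repairable codes}
\label{subsec:LRC}

In a DSS that uses an $(r,\delta,\alpha)$ LRC, the nodes are covered by \emph{local groups} $\Gamma$ with $|\Gamma|\le\ell=r+\delta-1$, on each of which the code has Hamming distance at least $\delta$. A node of $\Gamma$ is repaired from $|\Gamma|-\delta+1$ other nodes of $\Gamma$ (from none, if this number is not positive), and every such choice of helpers may occur. For groups of size $\ell$ this is the rule of~\cite{SRV}, under which any $r$ other nodes of the group may be the helpers.

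\subsection{Adversarial error model}

A \emph{history} is a finite sequence of repairs and at most $t$ \emph{overwrites}, in any order, that starts from the encoding of a file. An overwrite replaces the content of one node arbitrarily. Its \emph{error vector}, an element of $\F^\alpha$, is the new content minus the old one. The DSS \emph{tolerates $t$ static errors} if the file can be recovered from any $k$ nodes after any history. Equivalently, two histories that leave the same data on some $k$ nodes must start from the same file. The \emph{resilience capacity} $C_t(r,\delta,\alpha)$ is the largest file size for which this is possible with an $(r,\delta,\alpha)$ LRC, for the given $n$, $k$ and $\F$.

\section{Resilience under Static Errors}
\label{sec:static}

We first prove the error resilience of the concatenated scheme, then the upper bound, and then compare the two. The notation~\eqref{eq:kappa} is used throughout.

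\subsection{Error resilience of the concatenated scheme}

The following scheme contains Constructions~I and~II of~\cite{SRV}.

\textbf{Construction.}
Let $\ell$ divide $n$, let $N=nr\alpha/\ell$, and split the nodes into $n/\ell$ groups of size $\ell$. Encode the file as $\cv\in\F^N$ with an outer code of rank distance at least $D$. Cut $\cv$ into $n/\ell$ pieces of length $r\alpha$, and store each piece on its own group with an $(\ell,r)$ MDS array code over $\F_q$. All repairs are $\F_q$-linear.

\begin{theorem}
\label{thm:achievability}
If $D>2t\alpha+N-\kappa\alpha$, then the construction tolerates $t$ static errors.
\end{theorem}

\begin{proof}
Given $k$ nodes, drop some until at most $r$ remain in each group, dropping as few as possible. Let $B$ be the remaining set. If more than $\rho$ groups lost a node, then $|B|\ge(\rho+1)r$. Otherwise $|B|\ge k-\rho(\delta-1)=\rho r+h$. In both cases $|B|\ge\kappa$. Extend $B$ to a set $I$ with exactly $r$ nodes in each group. Then $I\setminus B$ holds at most $N-\kappa\alpha$ symbols, and the MDS property gives a matrix $A$ over $\F_q$ with $\cv=\yv_IA$ for every file.

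Suppose that two histories, with outer codewords $\cv,\cv'$ and initial contents $\yv,\yv'$, leave the same data on $B$. Let $U\subseteq\F$ be the $\F_q$-span of the entries of all their error vectors and of the entries of $\yv_{I\setminus B}-\yv'_{I\setminus B}$. Counting generators gives
\[
\dim U\le 2t\alpha+N-\kappa\alpha<D.
\]
Write $\uv\equiv\vv$ if all entries of $\uv-\vv$ lie in $U$. Multiplication by a matrix over $\F_q$ preserves this relation.

Modulo $U$, no node ever changes its content in either history. This follows by induction: an overwrite adds a vector $\equiv\mathbf{0}$, and a repair of node $i$ from helpers holding $\zv_H\equiv\yv_H$ writes $\zv_HR\equiv\yv_HR=\yv_i$, by~\eqref{eq:repair}. As the final data on $B$ agree, $\yv_B\equiv\yv'_B$. Also $\yv_{I\setminus B}\equiv\yv'_{I\setminus B}$ by the choice of $U$. Hence
\[
\cv=\yv_IA\equiv\yv'_IA=\cv'.
\]
Thus $\rank(\cv-\cv')\le\dim U<D$, and the two files are equal.
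\end{proof}

Written out, the hypothesis of Theorem~\ref{thm:achievability} is
\[
D\ge 2t\alpha+\Big(\frac{n}{r+\delta-1}-\rho\Big)r\alpha-\min\{h\alpha,r\alpha\}+1,
\]
which is exactly that of~\cite[Theorem~4]{SRV}. Taking a single group gives~\cite[Theorem~2]{SRV}.

\begin{corollary}
\label{cor:MSR}
An outer code of length $k\alpha$ and rank distance at least $2t\alpha+1$, concatenated with a linear $(n,k)$ MSR code over $\F_q$, tolerates $t$ static errors.
\end{corollary}

\begin{proof}
Take $r=k$ and $\ell=n$ in Theorem~\ref{thm:achievability}. Then $\kappa=k$ and $N=\kappa\alpha$.
\end{proof}

\begin{example}
Let $(n,k,r,\delta,\alpha,t)=(15,11,3,3,4,1)$, as in an example of~\cite{SRV}. Then $\kappa=7$ and $N=36$. For the collector that reads nodes $1,\ldots,11$, take $B=\{1,2,3,6,7,8,11\}$ and $I=B\cup\{12,13\}$. However many repairs occur, $U$ has at most $16$ generators: four from each history and eight from nodes $12$ and $13$. So $D=17$ suffices, and a Gabidulin outer code stores $20$ symbols.
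\end{example}

\begin{remark}
Efficient decoding is retained. The collector puts zeros in the positions $I\setminus B$ and multiplies by $A$. The result is $\cv$, plus a vector whose entries lie in the span of the at most $t\alpha$ error symbols, plus an $\F$-linear combination of at most $N-\kappa\alpha$ known rows of $A$. This is the input expected by an errors-and-erasures decoder for the outer Gabidulin code~\cite{SKK}.
\end{remark}

\subsection{Upper bound on the resilience capacity}

The next statement is~\cite[Theorem~3]{SRV}. The encoder and the repair functions may be nonlinear, the groups may overlap, and $\ell$ need not divide $n$.

\begin{theorem}
\label{thm:converse}
If $2t<\kappa$, then $C_t(r,\delta,\alpha)\le(\kappa-2t)\alpha=(\rho r-2t)\alpha+\min\{h\alpha,r\alpha\}$.
\end{theorem}

\begin{proof}
List the nodes group by group, skipping those already listed, so that each group contributes a block of at most $\ell$ consecutive nodes. \emph{Mark} the last $\delta-1$ nodes of each block, or the whole block if it is shorter. Let $B$ be the set of unmarked nodes among the first $k$. Any $\ell$ consecutive nodes include at most $r$ unmarked ones, since either these all lie in one block, or $\delta-1$ marked nodes lie between two of them. The same holds for fewer than $\ell$ consecutive nodes. Hence $|B|\le\rho r+\min\{h,r\}=\kappa$.

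A marked node in the block of $\Gamma$ is preceded by at least $|\Gamma|-\delta+1$ nodes of $\Gamma$. So let the marked nodes fail one at a time, from left to right, and let each be repaired from nodes that precede it. Afterwards the data on the first $k$ nodes is a function of the data on $B$.

Partition $B$ into $B_0,B_1,B_2$ with $|B_0|\le\kappa-2t$ and $|B_1|,|B_2|\le t$. If the file size exceeds $(\kappa-2t)\alpha$, then two distinct files have encodings $\yv,\yv'$ that agree on $B_0$. For the first file, overwrite $B_1$ with $\yv'_{B_1}$. For the second, overwrite $B_2$ with $\yv_{B_2}$. In both cases $B$ now holds $(\yv_{B_0},\yv'_{B_1},\yv_{B_2})$. After the repairs above, the two histories leave the same data on the first $k$ nodes, so the DSS does not tolerate $t$ static errors.
\end{proof}

\begin{remark}
The two histories contain the same repairs, so the bound holds even if the collector is told which repairs took place. It also holds against every stronger adversary, such as the dynamic one of~\cite{SRV}, who may rewrite its nodes repeatedly.
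\end{remark}

\begin{example}
Let $r=\delta=3$ and $k=11$, with the overlapping groups $\{1,\ldots,5\}$, $\{4,\ldots,8\}$ and $\{8,\ldots,12\}$. With the marked nodes underlined, the list is
\[
1\;\;2\;\;3\;\;\underline{4}\;\;\underline{5}\;\;\big|\;\;6\;\;\underline{7}\;\;\underline{8}\;\;\big|\;\;9\;\;10\;\;\underline{11}\;\;\underline{12}.
\]
Nodes $4,5$ are repaired from $1,2,3$, then nodes $7,8$ from $4,5,6$, and then nodes $11,12$ from $8,9,10$. The collector sees a function of the data on $B=\{1,2,3,6,9,10\}$, and $|B|\le\kappa=7$.
\end{example}

\subsection{Optimality of the construction}

Part~1 below is~\cite[Corollary~1]{SRV}, and part~2 is the optimality of Construction~I of~\cite{SRV}.

\begin{corollary}
Let $m\ge N$, and let the outer code be a Gabidulin code.
\begin{enumerate}
\item If $2t<\kappa$, then the construction with local repair tolerates $t$ static errors with a file of size $(\kappa-2t)\alpha$. In particular, $C_t(r,\delta,\alpha)=(\kappa-2t)\alpha$ when $\ell$ divides $n$ and $q\ge\ell$.
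\item If $2t<k$, then the construction with an MSR inner code tolerates $t$ static errors with a file of size $(k-2t)\alpha$, and no DSS with the same $k$ and $\alpha$ does so with a larger file.
\end{enumerate}
\end{corollary}

\begin{proof}
For $K=(\kappa-2t)\alpha$, the Gabidulin code has rank distance at least $N-K+1=2t\alpha+N-\kappa\alpha+1$. So Theorem~\ref{thm:achievability} applies, with $\kappa=k$ in part~2. The upper bound in part~1 is Theorem~\ref{thm:converse}. In part~2 it is the last paragraph of the proof of that theorem, with $B$ any set of $k$ nodes and no repairs.
\end{proof}

\section{Conclusion and Future Research}
\label{sec:conclusion}

Both halves of the theorem of Silberstein, Rawat and Vishwanath come down to the number $\kappa$. In the concatenated scheme, every collector holds at least $\kappa$ nodes of an information set of the inner code, and their contents are correct modulo the span of the error symbols. In any LRC, repairs can leave some collector with a function of at most $\kappa$ nodes.

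The argument leaves two questions untouched.
\begin{enumerate}
\item The Gabidulin code needs extension degree $m\ge N$. How small can the alphabet be if the capacity is to be attained?
\item For overlapping groups, the set $B$ in the proof of Theorem~\ref{thm:converse} can have fewer than $\kappa$ nodes, which gives a stronger bound. What is the resilience capacity for a prescribed family of groups?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{GHSY}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012.

\bibitem{PKLK}
N.~Prakash, G.~M. Kamath, V.~Lalitha, and P.~V. Kumar, ``Optimal linear codes with a local-error-correction property,'' in \emph{Proc. IEEE ISIT}, 2012. arXiv:1202.2414.

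\bibitem{pawar}
S.~Pawar, S.~El~Rouayheb, and K.~Ramchandran, ``Securing dynamic distributed storage systems against eavesdropping and adversarial attacks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011. arXiv:1009.2556.

\bibitem{RSRK}
K.~V. Rashmi, N.~B. Shah, K.~Ramchandran, and P.~V. Kumar, ``Regenerating codes for errors and erasures in distributed storage,'' in \emph{Proc. IEEE ISIT}, 2012. arXiv:1202.1050.

\bibitem{PB}
A.~Patra and A.~Barg, ``Generalized regenerating codes and node repair on graphs,'' arXiv:2405.11714, 2024.

\bibitem{SRV}
N.~Silberstein, A.~S. Rawat, and S.~Vishwanath, ``Error-correcting regenerating and locally repairable codes via rank-metric codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015. arXiv:1312.3194.

\bibitem{SRVconf}
N.~Silberstein, A.~S. Rawat, and S.~Vishwanath, ``Error resilience in distributed storage via rank-metric codes,'' in \emph{Proc. 50th Allerton Conf.}, 2012. arXiv:1202.0800.

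\bibitem{SK}
D.~Silva and F.~R. Kschischang, ``On metrics for error correction in network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~12, 2009. arXiv:0805.3824.

\bibitem{KPLV}
G.~M. Kamath, N.~Prakash, V.~Lalitha, and P.~V. Kumar, ``Codes with local regeneration,'' arXiv:1211.1932, 2012.

\bibitem{Gab}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl. Inf. Transm.}, vol.~21, no.~1, 1985.

\bibitem{SKK}
D.~Silva, F.~R. Kschischang, and R.~K\"otter, ``A rank-metric approach to error control in random network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~9, 2008. arXiv:0711.0708.

\bibitem{SRKV}
N.~Silberstein, A.~S. Rawat, O.~O. Koyluoglu, and S.~Vishwanath, ``Optimal locally repairable codes via rank-metric codes,'' in \emph{Proc. IEEE ISIT}, 2013. arXiv:1301.6331.

\bibitem{Singleton}
R.~C. Singleton, ``Maximum distance $q$-nary codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~10, no.~2, 1964.

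\bibitem{Del}
P.~Delsarte, ``Bilinear forms over a finite field, with applications to coding theory,'' \emph{J. Combin. Theory Ser. A}, vol.~25, no.~3, 1978.

\end{thebibliography}

\end{document}
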